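\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Measure data and sharp smoothing for a logarithmic fractional diffusion equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the initial data of all nonnegative strong solutions of
$$
\partial_tu+(-\Delta)^{1/2}\log(1+u)=0
$$
on the line. They are the Radon measures without atoms that satisfy a condition at infinity, which allows almost exponential growth. Each of them generates a unique solution, which is global and classical. In particular, all nonnegative $L^1$ data become bounded and $C^\infty$ at once, as was known for data in $L\log\!L$. The theory extends to measures with atoms, each of which loses mass at the exact rate $\pi$. We also bound $\|u(t)\|_\infty$ from above and from below in terms of the length of the intervals on which the datum has mass close to $\pi t$.
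\end{abstract}

\section{Introduction}

This paper identifies the data $\mu$ for which the problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{1/2}\log(1+u)=0,&\qquad x\in\R,\ t>0,\\[2mm]
u(\cdot,0)=\mu\ge0,&\qquad x\in\R,
\end{array}
\right.
\end{equation}
can be solved, and determines where and when the solution is bounded.

The problem was studied by de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez in \cite{PQRV}, as the limit $m\to0$ of the fractional porous medium equation
\begin{equation}\label{eq:fpme}
\partial_tu+(-\Delta)^{\sigma/2}u^m=0,\qquad x\in\R^N,
\end{equation}
with $N=\sigma=1$. For data $f\ge0$ with $\int(1+f)\log(1+f)<\infty$ they obtained a unique strong solution, bounded and smooth for $t>0$. They left open whether $f\in L^1(\R)$ is enough \cite[Section 6]{PQRV}. The question is a borderline one, because here $m=0$ coincides with the critical exponent $m_c=(N-\sigma)/N$. When $m=m_c>0$ the answer is negative, as shown recently by Boudaoud, de Pablo and Quir\'os \cite{BPQ}.

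For \eqref{eq:main} the answer is positive, and $L^1$ is far from the limit of the theory. The only local obstruction to smoothing is an atom: the solution at time $t$ is bounded near $x$ if and only if $\mu(\{x\})<\pi t$. We make this threshold quantitative through a two-sided estimate of $\|u(t)\|_\infty$. We also prove uniqueness with no restriction at infinity beyond the one needed to write the equation, and give a necessary and sufficient condition for existence. The outcome is a theorem of Widder type, that is, a bijection between nonnegative strong solutions and their initial traces.

Widder theories are available for the fractional heat equation \cite{BSV} and, by work of Ruiz-Cases \cite{RC} building on \cite{BV}, for a weighted class of solutions of \eqref{eq:fpme} with $N>\sigma$ and $m_c<m<1$. In those cases Dirac masses are smoothed instantly. For general nonlinearities, uniqueness and regularity of bounded solutions are treated in \cite{GMP} and \cite{VPQR}. The nonlinearity $\log u$, whose main difficulty lies at $u=0$, is considered in \cite{BSeV,V1D}. To our knowledge, neither the $L^1$ question nor the case of measures had been settled for \eqref{eq:main}.

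The closest results concern the local equation $\partial_tu=\Delta\log u$ in the plane, that is, the Ricci flow on surfaces. V\'azquez \cite{Vpoint} found that point masses decrease there at the rate $4\pi$; see also \cite{OPS}, and \cite{GZ,DL,DGL} for the K\"ahler--Ricci flow. Topping and Yin proved a sharp delayed $L^1$--$L^\infty$ estimate \cite{TY1}, and existence and uniqueness for measures without atoms \cite{TY2,TY3}. Our upper bounds follow the scheme of \cite{GZ,TY1}: one bounds the solution by the exponential of a potential, applies the argument of Brezis and Merle \cite{BM}, and restarts once. In the nonlocal setting distant mass cannot be screened by barriers, and it can even prevent existence. To deal with it we use a comparison principle for the time integral of $\log(1+u)$, which accepts arbitrary measures, with or without atoms.

As a by-product we find the optimal exponential rate in the smoothing effect for $L\log\!L$ data. This corrects the rate stated in \cite{PQRV}; see the remark at the end of Section~\ref{sec:smoothing}.

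\section{Preliminaries and main results}

We write
$$
\Lambda\phi(x)=(-\Delta)^{1/2}\phi(x)=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{\phi(x)-\phi(y)}{(x-y)^2}\,dy,
\qquad P_r(x)=\frac1\pi\frac{r}{x^2+r^2}.
$$
Let $\rho=P_1$, and let $L^1_\rho$ be the space with norm $\|V\|_\rho=\int|V|\rho$. Splitting the integral at $|x-y|=1$ and using $\rho*\rho=P_2\le2\rho$, we see that
\begin{equation}\label{eq:decay}
|\phi|+|\phi''|\le A\rho\quad\Longrightarrow\quad|\Lambda\phi|\le CA\rho .
\end{equation}
Hence $\Lambda V$ is a distribution for every $V\in L^1_\rho$. Identities and inequalities involving $\Lambda$ are understood in that sense.

Fix an even $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Put $\chi_R=\chi(\cdot/R)$ and $\eta_\eps=\chi_\eps/\int\chi_\eps$. There are $c_0,C_0>0$ such that
\begin{equation}\label{eq:bump}
\Lambda\chi\le C_0\chi-c_0\rho .
\end{equation}
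Indeed, for small $c_0$ we have $\Lambda\chi\le-2c_0\rho$ wherever $\chi=0$. Thus $\{\Lambda\chi\ge-c_0\rho\}$ is a compact subset of $\{\chi>0\}$, and it suffices to take $C_0$ large.

\medskip
\noindent\emph{Notation.} To a function $u\ge0$ we always associate
$$
w=\log(1+u),\qquad W(t)=\int_0^tw(s)\,ds,
$$
with the same subscripts as $u$. Unless otherwise stated, a \emph{measure} is a nonnegative Radon measure on $\R$, possibly of infinite mass, and $\mu\{x\}$ is its atom at $x$. Vague convergence means convergence against $C_c(\R)$.

\begin{Definition}
For $0<T\le\infty$, let $\mathcal S_T$ be the class of $u\ge0$ with $u,\partial_tu\in L^1_\loc(\R\times(0,T))$ and $w\in L^1_\loc((0,T):L^1_\rho)$. A \emph{strong solution of the equation} is a function $u\in\mathcal S_T$ with $\partial_tu+\Lambda w=0$ in $\R\times(0,T)$.
\end{Definition}

This is the notion used in \cite{PQRV}, without the requirements of finite mass and energy. For $u\in\mathcal S_T$ we take the representative that is continuous in $t$ for a.e.\ $x$. Then $\sup_{a\le t\le b}u(t)\in L^1_\loc(\R)$ whenever $0<a<b<T$.

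To include atoms we introduce the part of $\mu$ that has been released by time $t$,
$$
\mu^t=\mu-\sum_x(\mu\{x\}-\pi t)_+\delta_x .
$$
It is nondecreasing in $\mu$ and in $t$, and $\min\{1,t\}\mu^1\le\mu^t\le\max\{1,t\}\mu^1$.

\begin{Definition}\label{def:sol}
A \emph{solution to problem \eqref{eq:main}} in $(0,T)$ is a function $u\in\mathcal S_T$ such that, for every $t\in(0,T)$, $W(t)\in L^1_\rho$ and
\begin{equation}\label{eq:int}
u(t)+\Lambda W(t)=\mu^t .
\end{equation}
\end{Definition}

If $\mu$ has no atoms, such a $u$ is a strong solution of the equation and $u(t)\to\mu$ vaguely as $t\to0$. In general the state at time $t$ is the measure $u(t)+\mu-\mu^t$, and only its density enters the logarithm. The rate $\pi$ is forced by approximation, as Theorem~\ref{th:finite}(i) shows.

We call $\mu$ \emph{admissible} if there is $0\le V\in L^1_\rho$ with $e^V\in L^1_\loc(\R)$ and
\begin{equation}\label{eq:adm}
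\Lambda V+e^V\ge\mu^1 .
\end{equation}

\begin{Theorem}\label{th:main}
Let $0<T\le\infty$.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{eq:main} has a solution in $(0,T)$ if and only if the measure $\mu$ is admissible. The solution is unique and extends to all $t>0$.
\item[\rm(ii)] A measure is admissible if
\begin{equation}\label{eq:growth}
\int_\R\frac{\log\big(1+\mu([x-1,x+1])\big)}{1+x^2}\,dx<\infty .
\end{equation}
Conversely, if $f\,dx$ is admissible, then $\log(1+\underline f)\in L^1_\rho$, where $\underline f(x)$ is the essential infimum of $f$ on $(x-1,x+1)$.
\item[\rm(iii)] Every strong solution of the equation in $\R\times(0,T)$ solves \eqref{eq:main} for a unique measure $\mu$. This defines a bijection between strong solutions and admissible measures without atoms.
\end{enumerate}
\end{Theorem}

Thus a nondecreasing function $f\ge0$ of $|x|$ is admissible exactly when $\log(1+f)\in L^1_\rho$, and $\exp(|x|/\log^\alpha(e+|x|))$ is admissible exactly when $\alpha>1$.

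The next result describes the solution. The set
$$
\Omega_\mu=\{(x,t):\mu\{x\}<\pi t\}
$$
is open, and equals $\R\times(0,\infty)$ if there are no atoms.

\begin{Theorem}\label{th:props}
Let $\mu$ be admissible, let $u$ be its solution, and let $r,t>0$.
\begin{enumerate}
\item[\rm(i)] $u(t)$ is essentially bounded near $x$ if and only if $(x,t)\in\Omega_\mu$.
\item[\rm(ii)] If $0<\theta<1$ and $\mu(I)\le\theta\pi t$ for every closed interval $I$ of length $r$, then
$$1+\|u(t)\|_\infty\le C_\theta\,(1+t/r).$$
\item[\rm(iii)] If $\theta>1$ and $\mu(I)\ge\theta\pi t$ for some closed interval $I$ of length $r$, then
$$1+\|u(t)\|_\infty\ge c_\theta\,(1+t/r).$$
\item[\rm(iv)] In $\Omega_\mu$ the function $u$ is $C^1$, has continuous $x$-derivatives of all orders, and satisfies the equation pointwise. It is positive there if $\mu\neq0$.
\item[\rm(v)] Ordered data produce ordered solutions.
\end{enumerate}
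The positive constants $C_\theta$ and $c_\theta$ depend only on $\theta$.
\end{Theorem}

For finite mass we can say more. As in \cite{PQRV}, let $L_{\mathcal X}(f)=\int\Psi(f)$, where $\Psi(s)=(1+s)\log(1+s)-s$.

\begin{Theorem}\label{th:finite}
Let $0<M=\mu(\R)<\infty$ and $T_*=\pi^{-1}\max_x\mu\{x\}$.
\begin{enumerate}
\item[\rm(i)] If $f_n\in L^1_+\cap L^\infty$ have bounded masses and $f_n\to\mu$ vaguely, their solutions satisfy $u_n\to u$ locally uniformly in $\Omega_\mu$, and
$$u_n(t)\to u(t)+\sum_x(\mu\{x\}-\pi t)_+\delta_x\quad\text{vaguely, for every }t>0.$$
\item[\rm(ii)] $\int u(t)+\sum_x(\mu\{x\}-\pi t)_+=M$ for every $t>0$.
\item[\rm(iii)] For $t>0$, $u(t)\in L^\infty(\R)$ if and only if $t>T_*$. Moreover, $u\in C^\infty(\R\times(T_*,\infty))$, and $\|u(t)\|_\infty\le CM/t$ for $t\ge M$.
\item[\rm(iv)] If $\mu=f\,dx$, then $T_*=0$, $u\in C([0,\infty):L^1(\R))$ and $u(0)=f$. If also $L_{\mathcal X}(f)<\infty$, then for every $\theta\in(0,1)$
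\begin{equation}\label{eq:LlogL}
1+\|u(t)\|_\infty\le C_\theta\exp\Big(\frac{L_{\mathcal X}(f)}{\theta\pi t}\Big).
\end{equation}
No such estimate holds with $\theta>1$.
\end{enumerate}
\end{Theorem}

Uniqueness is asserted within $\mathcal S_T$, not for all distributional solutions. For infinite mass, or while some atom survives, we claim only one derivative in time.

\medskip
{\sc Plan of the paper.} Section~\ref{sec:uniq} contains the comparison principle and the initial traces. Section~\ref{sec:est} gives local estimates for bounded solutions, from which existence follows in Section~\ref{sec:exist}. The smoothing estimates are proved in Section~\ref{sec:smoothing}, and regularity and positivity in Section~\ref{sec:reg}. Two appendices, independent of the rest, collect the linear tools.

\section{Uniqueness and initial traces}\label{sec:uniq}

We compare the functions $W$ by taking the maximum in time of their difference. A small delay removes the singularity at $t=0$, a device that goes back to Pierre~\cite{Pierre}.

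\begin{Lemma}\label{lem:comp}
Let $u_1,u_2\in\mathcal S_T$ with $W_1(t),W_2(t)\in L^1_\rho$ for $t<T$, and let $0\le V\in L^1_\rho$. If
$$
u_1(s)+\Lambda W_1(s)\le u_2(t)+\Lambda\big(V+W_2(t)\big)\qquad\text{for }0<s<t<T,
$$
then $W_1(t)\le V+W_2(t)$ for every $t<T$.
\end{Lemma}

\noindent{\it Proof.} Fix $\lambda,\tau,b>0$ with $\tau+b<T$, and set
$$
Z(s)=W_1(s)-V-W_2(s+\tau),\qquad Y(s)=e^{-\lambda s}Z(s),
$$
$$
g(s)=e^{-\lambda s}\big(u_2(s+\tau)-u_1(s)\big).
$$
For $0<s\le b$ we have $\Lambda Y(s)\le g(s)\le B$, where $B=\sup_{\tau\le t\le\tau+b}u_2(t)\in L^1_\loc(\R)$. For a.e.\ $x$, $Y(x,\cdot)$ belongs to $C([0,b])\cap C^1((0,b])$, $Y(x,0)\le0$, and $g(x,\cdot)$ is continuous on $(0,b]$. Define
$$
Y^*=\max_{0\le s\le b}Y(s)_+ .
$$
Then $0\le Y^*\le W_1(b)$, so $Y^*\in L^1_\rho$.

Suppose that $Y(x,s)=Y^*(x)$ with $s>0$. Then $\partial_sY(x,s)\ge0$, that is, $w_1(x,s)-w_2(x,s+\tau)\ge\lambda Z(x,s)\ge0$. Since $e^\alpha-e^\beta\ge\alpha-\beta$ for $\alpha\ge\beta\ge0$, we get
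\begin{equation}\label{eq:atmax}
g(x,s)\le-\lambda Y^*(x).
\end{equation}

Let $Y_n=\max\{0,Y(b/n),Y(2b/n),\dots,Y(b)\}$. Then $Y_n\to Y^*$ a.e.\ and in $L^1_\rho$. Lemma~\ref{lem:kato} gives $\Lambda Y_n\le g_n\le B$, where at each $x$ either $g_n(x)=Y_n(x)=0$, or $g_n(x)=g(x,s_n)$ for some $s_n>0$ with $Y(x,s_n)=Y_n(x)$. If $Y^*(x)=0$, then $g_n(x)\le0$ by \eqref{eq:atmax}. If $Y^*(x)>0$, the second alternative holds for large $n$, and every limit point of $s_n$ is a maximum point of $Y(x,\cdot)$ lying in $(0,b]$. In both cases $\limsup g_n(x)\le-\lambda Y^*(x)$. By Fatou's lemma,
$$
\Lambda Y^*+\lambda Y^*\le0 .
$$
We test with $\rho\chi_R$, $R\ge1$. By \eqref{eq:decay}, $\lambda\int Y^*\rho\chi_R\le C\|Y^*\|_\rho$ with an absolute constant $C$. Taking $\lambda>C$ and $R\to\infty$ gives $Y^*=0$. Finally let $\tau\to0$. \qed

If $\mu_1\le\mu_2$ and $s<t$, then $\mu_1^s\le\mu_2^t$. The lemma with $V=0$ therefore gives the following.

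\begin{Theorem}\label{th:uniq}
Solutions with data $\mu_1\le\mu_2$ satisfy $W_1\le W_2$. In particular, problem \eqref{eq:main} has at most one solution.
\end{Theorem}

The next lemma says that a point cannot release mass faster than at the rate~$\pi$.

\begin{Lemma}\label{lem:jensen}
Let $u\ge0$, $W(t)\in L^1_\rho$, and $u(s)+\Lambda W(s)\le\mu$ for $0<s\le t$ and some measure $\mu$. Then
\begin{equation}\label{eq:jensen}
e^{W(t)/t}\le\frac1t\int_0^t(1+u(s))\,ds\in L^1_\loc(\R),
\end{equation}
and the atoms of the locally finite signed measure $\Lambda W(t)$ are at most $\pi t$.
\end{Lemma}

\noindent{\it Proof.} For $s\le t$ we have $\int u(s)\chi_R\le\int\chi_R\,d\mu+C_R\|W(t)\|_\rho$. Jensen's inequality gives \eqref{eq:jensen}, and Lemma~\ref{lem:pot}(b) gives the last assertion. \qed

\begin{Proposition}\label{prop:trace}
A strong solution of the equation solves \eqref{eq:main} for a unique measure $\mu$, and $\mu$ has no atoms.
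\end{Proposition}

\noindent{\it Proof.} Let $m(t)=\int u(t)\chi$. By \eqref{eq:bump} and $w\le u$,
$$
m'=-\int w\,\Lambda\chi\ge c_0\|w\|_\rho-C_0m .
$$
Hence $(e^{C_0t}m)'\ge c_0\|w\|_\rho$, and $m\ge0$ implies $W(t)\in L^1_\rho$. We may now let $s\to0$ in $u(s)=u(t)+\Lambda(W(t)-W(s))$. It follows that $u(t)+\Lambda W(t)$ is a nonnegative distribution independent of $t$, hence a measure $\mu$. By Lemma~\ref{lem:jensen} its atoms are at most $\pi t$ for all $t\in(0,T)$. So there are none, and $\mu^t=\mu$. Any datum $\nu$ for $u$ satisfies $\nu^t=\mu$, so it has no atoms and equals $\mu$. \qed

\section{Local estimates for bounded solutions}\label{sec:est}

We use the following results from \cite[Theorems 2.1, 3.2, 4.1, 5.1, 6.1 and Corollary 7.1]{PQRV}, numbered as in the arXiv version. For $f\in L^1_+\cap L^\infty$ there is a strong solution $u\in C([0,\infty):L^1(\R))$ with $u(0)=f$. It conserves mass, satisfies $0\le u\le\|f\|_\infty$, and is $C^\infty$ with bounded derivatives for $t\ge\tau$, for each $\tau>0$. Moreover,
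\begin{gather}
\|(u(t)-\tilde u(t))_+\|_1\le\|(f-\tilde f)_+\|_1,\label{eq:contr}\\
\|u(t)\|_\infty\le C\max\{t^{-1}\|f\|_2^2,\ t^{-1/2}\|f\|_2\}.\label{eq:L2}
\end{gather}
We call these solutions \emph{regular}. They satisfy Definition~\ref{def:sol} with $\mu=f\,dx$. Estimate \eqref{eq:L2} will be needed only for the decay rate in Theorem~\ref{th:finite}(iii).

We start with an estimate of Aronson--B\'enilan type \cite{AB}.

\begin{Lemma}
Regular solutions satisfy
\begin{equation}\label{eq:AB}
\partial_tw\le\frac1t,\qquad\quad w(t)\le1+\frac{W(t)-W(s)}{t-s}\quad\text{for }0\le s<t .
\end{equation}
\end{Lemma}

\noindent{\it Proof.} Differentiating $e^w\partial_tw+\Lambda w=0$, we find that $z=\partial_tw$ solves $\partial_tz+e^{-w}\Lambda z=-z^2$. Let $0<\tau<b$. Continuity in $L^1$ and the bounds on the derivatives imply that $u$, and then $z$, tend to zero as $|x|\to\infty$, uniformly for $t\in[\tau,b]$. So if $(t-\tau)z$ is positive somewhere in $\R\times[\tau,b]$, it attains its maximum. At that point $\Lambda z\ge0$ and $0\le z+(t-\tau)\partial_tz\le z-(t-\tau)z^2$. Thus $(t-\tau)z\le1$, and we let $\tau\to0$.

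For the second inequality, average $w(t)\le w(\sigma)+\log(t/\sigma)$ over $\sigma\in(s,t)$. The mean of $\log(t/\sigma)$ on $(s,t)$ is at most its mean on $(0,t)$, which is $1$. \qed

We will use the argument of \cite{BM} in the following form. If $K,h\ge0$, $\int h\le m$, and $I$ is a bounded interval, Jensen's inequality for the probability density $h/\int h$ gives
\begin{equation}\label{eq:BM}
\int_Ie^{K*h}\le\sup_{y\in\R}\int_Ie^{mK(x-y)}\,dx .
\end{equation}

\begin{Proposition}\label{prop:local}
Let $u_n$ be regular solutions whose data $f_n$ converge vaguely to $\mu$. Assume that $\sup_n\|W_n(t)\|_\rho<\infty$ for every $t$. Then $\partial_x^kw_n$ is bounded in $W^{1,p}_\loc(\Omega_\mu)$ for all $k\ge0$ and $p<\infty$.
\end{Proposition}

\noindent{\it Proof.} {\sc Step 1:} \emph{local boundedness.} Let $(x_0,t_0)\in\Omega_\mu$ and $J_i=[x_0-i\delta,x_0+i\delta]$. Choose $\delta\le1$, $m$ and $t_1<t_2<t_0$ with $\mu(J_3)<m<\pi t_1$. For large $n$ we have $\int_{J_3}f_n\le m$. Let $E_\delta\ge0$ be the truncated logarithmic kernel of Lemma~\ref{lem:pot}. Since $\Lambda W_n(t_1)\le f_n$, that lemma and \eqref{eq:AB} give
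$$
1+u_n(t_1)\le C\exp\big(t_1^{-1}E_\delta*(f_n\one_{J_3})\big)\quad\text{in }J_2 .
$$
Take $p>1$ with $pm<\pi t_1$. As $e^{pmE_\delta/t_1}\le\max\{1,|x|^{-pm/(\pi t_1)}\}$, \eqref{eq:BM} shows that $u_n(t_1)$ is bounded in $L^p(J_2)$. Next, $\Lambda(W_n(t_2)-W_n(t_1))\le u_n(t_1)$. By Lemma~\ref{lem:pot} and H\"older's inequality,
$$
W_n(t_2)-W_n(t_1)\le C+E_\delta*u_n(t_1)\le C\quad\text{in }J_1 .
$$
Now \eqref{eq:AB} gives $w_n(t)\le C+\log(t/t_2)$ in $J_1$ for all $t\ge t_2$.

\medskip
{\sc Step 2:} \emph{localization.} Let $Q=J\times(t_1,t_2)$ be any rectangle with compact closure in $\Omega_\mu$, and let $\zeta\in C_c^\infty(Q)$. Put $a_n=e^{w_n}$, $z=\partial_x^kw_n$ and $v=\zeta z$. Then $a_n\partial_tv+\Lambda v=F$, where
$$
F=a_nz\,\partial_t\zeta+[\Lambda,\zeta]z-\zeta\sum_{j<k}\binom kj\partial_x^{k-j}a_n\;\partial_t\partial_x^jw_n .
$$
The commutator $[\Lambda,\zeta]$ has kernel $(\zeta(x,t)-\zeta(y,t))/(\pi(x-y)^2)$. This is $\partial_x\zeta(x,t)$ times the Hilbert kernel restricted to $|x-y|<1$, plus $O(\rho(x-y))$. Hence $[\Lambda,\zeta]$ is bounded in $L^p$ for $1<p<\infty$. If $\psi\in C_c^\infty(J)$ equals $1$ near the projection of the support of $\zeta$, then
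$$
[\Lambda,\zeta]z=[\Lambda,\zeta]\,\partial_x^k(\psi w_n)-\zeta\,\partial_x^k\Lambda\big((1-\psi)w_n\big).
$$
The last term is supported in $Q$ and bounded by $C\|w_n(t)\|_\rho\le C(1+\|W_n(t)\|_\rho/t)$. So $F$ is bounded in $L^p(\R^2)$ for every $p\in(1,\infty)$ if $k=0$. The same holds for $k\ge1$ once the proposition is known for all smaller orders.

\medskip
{\sc Step 3:} \emph{conclusion.} By Step 1, $1\le a_n\le B$ in $Q$. Apply Lemma~\ref{lem:lin} to $v=\zeta w_n$, with $b=B$ and $\kappa=1-1/B$. It shows that $w_n$ is bounded in $W^{1,p}_\loc(Q)$ for some $p>2$. Since $Q\subset\R^2$, the $a_n$ are locally equicontinuous. Therefore, for any given $p\in(1,\infty)$, Lemma~\ref{lem:lin} applies in a rectangle around each $(x_0,t_0)\in\Omega_\mu$, independent of $n$, with $b=a_n(x_0,t_0)\ge1$. Induction on $k$ ends the proof. \qed

\section{Existence of solutions}\label{sec:exist}

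\subsection{Passage to the limit}

\begin{Proposition}\label{prop:limit}
In the setting of Proposition~\ref{prop:local}, assume also that
$$
\lim_{R\to\infty}\sup_n\int_{|x|>R}W_n(t)\rho=0\qquad\text{for every }t .
$$
Then \eqref{eq:main} has a global solution $u$, which satisfies \eqref{eq:AB}. We have $\partial_x^ku_n\to\partial_x^ku$ locally uniformly in $\Omega_\mu$ for all $k\ge0$, and $W_n(t)\to W(t)$ in $L^1_\rho$ uniformly for bounded $t$. For each $t>0$, $u_n(t)\to u(t)+\mu-\mu^t$ vaguely.
\end{Proposition}

\noindent{\it Proof.} By uniqueness it is enough to argue along subsequences.

\medskip
{\sc Step 1:} \emph{compactness.} By Proposition~\ref{prop:local} we may assume that $u_n$ converges locally uniformly in $\Omega_\mu$, with its $x$-derivatives, to some $u\in W^{1,2}_\loc(\Omega_\mu)$. The set $\Omega_\mu$ contains $\{x\}\times(0,\infty)$ for all but countably many $x$.

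The identity $u_n(t)=f_n-\Lambda W_n(t)$ bounds $u_n(t)$ in $L^1_\loc(\R)$, uniformly for bounded $t$. By Fatou's lemma the same bound holds for $u(t)$. Since $w_n^2\le u_n$, the $w_n$ are locally equi-integrable in $\R\times[0,\infty)$. Together with the hypothesis on the tails, this gives $w_n\to w$ in $L^1((0,b):L^1_\rho)$ for all $b$. Hence $W_n\to W$ as stated, and \eqref{eq:AB} passes to the limit.

For a.e.\ $x$ the function $u(x,\cdot)$ is locally absolutely continuous, and by \eqref{eq:AB} $\partial_tu\le(1+u)/t\le(1+u(a))/a$ for $t\ge a>0$. Thus
$$
\int_a^b|\partial_tu|\,dt\le u(a)+\frac{2(b-a)}a\,(1+u(a))\in L^1_\loc(\R),
$$
and $u\in\mathcal S_\infty$.

The functions $u_n(t)$ converge vaguely to $\mu-\Lambda W(t)$. This nonnegative measure coincides with $u(t)$ outside the locally finite set $A_t=\{x:\mu\{x\}\ge\pi t\}$. Hence
\begin{equation}\label{eq:off}
u(t)+\Lambda W(t)\le\mu,\qquad\text{with equality in }\R\setminus A_t .
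\end{equation}

{\sc Step 2:} \emph{the atoms.} It remains to show that the atom $e$ of $\Lambda W(t)$ at a point $x\in A_t$ equals $\pi t$. Lemma~\ref{lem:jensen} gives $e\le\pi t$.

Let $0<\theta<\pi t/\mu\{x\}\le1$. By \eqref{eq:contr}, the regular solutions with data $\theta f_n$ lie below $u_n$. Step 1 therefore applies to them and produces a limit $\tilde W\le W$. Since $\theta\mu\{x\}<\pi t$, \eqref{eq:off} for the datum $\theta\mu$ shows that $\Lambda\tilde W(t)$ has the atom $\theta\mu\{x\}$ at $x$. Lemma~\ref{lem:pot}(b), applied to $W(t)-\tilde W(t)\ge0$, gives $e\ge\theta\mu\{x\}$. Letting $\theta$ increase we obtain $e\ge\pi t$. \qed

\noindent\emph{Proof of Theorem~\ref{th:finite}\/{\rm(i),\,(ii)}.} If the masses are bounded, then $\|W_n(t)\|_1\le t\|f_n\|_1\le Ct$ and Proposition~\ref{prop:limit} applies. This proves (i). The choice $f_n=\eta_{1/n}*\mu$ gives existence for every finite measure, and by \eqref{eq:contr} these solutions are ordered like their data. For (ii), test \eqref{eq:int} with $\chi_R$ and let $R\to\infty$, using $W(t)\in L^1$ and $|\Lambda\chi_R|\le C/R$. \qed

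\subsection{Measures of infinite mass}

Let $\mu_{[n]}$ be the restriction of $\mu$ to $[-n,n]$, and let $u_{[n]}$ be its solution. This sequence is nondecreasing.

\begin{Lemma}\label{lem:trunc}
If $\sup_n\|W_{[n]}(t)\|_\rho<\infty$ for every $t$, then Proposition~\ref{prop:limit} applies to $f_n=\eta_{\eps_n}*\mu_{[n]}$ whenever $\eps_n\to0$ fast enough.
\end{Lemma}

\noindent{\it Proof.} By the finite case, for small $\eps_n$ we have $\|W_n(t)-W_{[n]}(t)\|_\rho\le1/n$ for $t\le n$. By monotone convergence $W_{[n]}(t)$ converges in $L^1_\rho$. So does $W_n(t)$, which gives both hypotheses. \qed

\noindent\emph{Proof of Theorem~\ref{th:main}\/{\rm(i),\,(iii)}.} Let $V$ satisfy \eqref{eq:adm} and let $b>0$. Consider the time-independent function $u_2=(2+b)e^V-1$, for which $W_2(t)=t(V+\log(2+b))$. For $0<s<t<b$,
$$
u_2+\Lambda(V+W_2(t))\ge(1+t)(e^V+\Lambda V)\ge(1+t)\mu^1\ge\mu_{[n]}^s .
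$$
Lemma~\ref{lem:comp} gives $W_{[n]}(t)\le V+W_2(t)$ for $t<b$. As $b$ is arbitrary, Lemma~\ref{lem:trunc} provides a global solution.

Conversely, let $u$ be a solution in $(0,T)$ and fix $t<\min\{1,T\}$. By Theorem~\ref{th:uniq}, $W_{[n]}(t)$ increases to some $\overline W\le W(t)$. By Lemma~\ref{lem:jensen}, $e^{\overline W/t}\in L^1_\loc$. Estimate \eqref{eq:AB} for $u_{[n]}$ gives $\mu^t_{[n]}\le e^{1+\overline W/t}+\Lambda W_{[n]}(t)$, and in the limit
$$
t\mu^1\le\mu^t\le e^{1+\overline W/t}+\Lambda\overline W .
$$
So \eqref{eq:adm} holds with $V=1+\overline W/t+\log(1/t)$.

Together with Theorem~\ref{th:uniq} this proves (i). Part (iii) follows from (i) and Proposition~\ref{prop:trace}. \qed

In particular, \emph{every} solution is a limit of regular solutions as in Lemma~\ref{lem:trunc}. Using the same $\eps_n$ for two ordered data we obtain Theorem~\ref{th:props}(v).

\medskip
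\noindent\emph{Proof of Theorem~\ref{th:main}\/{\rm(ii)}.} Assume \eqref{eq:growth}. Let $u$ be the regular solution with datum $\eta_\eps*\mu_{[n]}$, $\eps\le1/2$. Put $\zeta=\eta_{1/2}$ and $\ell=\log(1+\zeta*u)$. Since $\rho\le C\zeta*\rho$ and, by concavity, $\zeta*w\le\ell$, we have $\|w\|_\rho\le C\|\ell\|_\rho$. Also $|\partial_t\ell|\le|\Lambda\zeta|*w\le C\rho*w$, so that $\|\partial_t\ell\|_\rho\le C\|\ell\|_\rho$. By Gronwall's inequality,
$$
\|w(t)\|_\rho\le Ce^{Ct}\int_\R\log\big(1+C\mu([x-1,x+1])\big)\rho(x)\,dx .
$$
The bound is independent of $\eps$ and $n$. Lemma~\ref{lem:trunc} gives a solution, and $\mu$ is admissible by (i).

Now let $f\,dx$ be admissible, with solution $u$. Given $x_0$, let $L=\log(1+\underline f(x_0))$, $w_1=Le^{-C_0t}\chi(x-x_0)$ and $u_1=e^{w_1}-1$. By \eqref{eq:bump},
$$
\partial_tu_1+\Lambda w_1\le-C_0w_1e^{w_1}+C_0w_1\le0 .
$$
Hence $u_1(s)+\Lambda W_1(s)\le u_1(0)\le f$, and $W_1\le W$ by Lemma~\ref{lem:comp}. It follows that $L\le C\int_{|x-x_0|<1/2}W(x,1)\,dx$. Multiply by $\rho(x_0)$ and integrate. \qed

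\section{Smoothing effect}\label{sec:smoothing}

\noindent\emph{Proof of Theorem~\ref{th:props}\/{\rm(i)}.} The solution is continuous in $\Omega_\mu$ by Proposition~\ref{prop:limit}. Suppose that $\mu\{x_0\}\ge\pi t$ and that $u(t)$ is bounded near $x_0$. Since $\Lambda W(t)\ge\pi t\delta_{x_0}-u(t)$, Lemma~\ref{lem:pot}(a) with small $\delta$ gives $W(x,t)\ge-t\log|x-x_0|-C$ near $x_0$. Then $e^{W(t)/t}\ge c/|x-x_0|$ there, contradicting \eqref{eq:jensen}. \qed

\subsection{The upper bound}

To obtain scale-invariant constants we use the kernel
$$
K_r(x)=\int_0^rP_y(x)\,dy=\frac1{2\pi}\log\Big(1+\frac{r^2}{x^2}\Big).
$$

\begin{Lemma}
For a regular solution and all $r,t>0$,
\begin{equation}\label{eq:point}
1+u(t)\le e\,\Big(1+\frac tr+e\,P_r*f\Big)\exp\Big(\frac{K_r*f}{t}\Big).
\end{equation}
\end{Lemma}

\noindent{\it Proof.} Since $\widehat{K_r}(\xi)=(1-e^{-r|\xi|})/|\xi|$ and $\Lambda W(t)=f-u(t)$,
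\begin{equation}\label{eq:rep}
W(t)=P_r*W(t)+K_r*(f-u(t))\le P_r*W(t)+K_r*f .
\end{equation}
Fix $k=t/r$, and let $z=(w-\log(1+k))_+\le(u-k)_+/(1+k)$. We denote the running time by $s$. As $\Lambda w=-\partial_su$ vanishes a.e.\ on $\{u=k\}$, Lemma~\ref{lem:kato} gives $\partial_s(u-k)_++\Lambda z\le0$. We convolve with $P_r$ and use $|\Lambda P_r|=|\partial_rP_r|\le P_r/r$. The function $h=P_r*(u-k)_+$ then satisfies
$$
\partial_sh\le\frac{h}{r(1+k)}\le\frac ht .
$$
Hence $P_r*u(s)\le k+eP_r*f$ for $s\le t$. By concavity, $P_r*W(t)\le t\log(1+k+eP_r*f)$. Insert this in \eqref{eq:rep} and use $w(t)\le1+W(t)/t$. \qed

\noindent\emph{Proof of Theorem~\ref{th:props}\/{\rm(ii)}.} The hypothesis is preserved by restriction and mollification of $\mu$, so we may assume that $u$ is regular. Replacing $r$ by $\min\{r,t\}$, we may also assume $r\le t$. Constants will depend only on $\theta$. Put $t_1=(1+\theta)t/2$, and fix $p>1$ with $\gamma:=2p\theta/(1+\theta)<1$.

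Let $I$ be an interval of length $r/2$, and $I^*$ the concentric interval of length $r$. Summing over intervals of length $r$, and using $K_r(x)\le r^2/(2\pi x^2)$, we get $P_r*f\le Ct/r$ in $\R$ and $K_r*(f\one_{\R\setminus I^*})\le Ct$ in $I$. By \eqref{eq:point} and \eqref{eq:BM},
$$
\int_Iu(t_1)^p\le C\Big(\frac tr\Big)^p\sup_y\int_I\Big(1+\frac{r^2}{(x-y)^2}\Big)^{\gamma/2}dx\le Cr\Big(\frac tr\Big)^p .
$$
Divide $\R$ into intervals $I_j$ of length $r/2$. By scaling, $\sum_j\|K_r+rP_r\|_{L^{p'}(I_j)}\le Cr^{1/p'}$. H\"older's inequality then yields
$$
K_r*u(t_1)\le Ct,\qquad P_r*u(t_1)\le Ct/r .
$$
Apply \eqref{eq:point} again, with datum $u(t_1)$ and elapsed time $t-t_1=(1-\theta)t/2$. The result is $1+u(t)\le Ct/r$. \qed

\subsection{The lower bound}

\noindent\emph{Proof of Theorem~\ref{th:props}\/{\rm(iii)}.} The function $(x,s)\mapsto u(tx,ts)$ is the solution with datum $E\mapsto\mu(tE)/t$, so we may take $t=1$. The case $r>1$ is trivial. By translation and Theorem~\ref{th:props}(v), we may assume that $\mu$ is supported in $[0,r]$, $r\le1$, and has mass $\theta\pi$. We may also assume that $u(1)$ is bounded. Then $\mu^1=\mu$ by part (i).

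Set $V(x)=W(rx,1)+\log r$, $g(x)=ru(rx,1)$ and $\nu(E)=\mu(rE)$. By \eqref{eq:int} and \eqref{eq:AB},
$$
\Lambda V=\nu-g,\qquad g\le e^{1+V},\qquad V\ge\log r .
$$
By \eqref{eq:jensen} and Theorem~\ref{th:finite}(ii),
\begin{equation}\label{eq:mass}
\int_0^1e^V=\int_0^re^{W(1)}\le1+\theta\pi .
\end{equation}
We must bound $\|g\|_\infty$ from below in terms of $\theta$.

Fix $1<\gamma<\beta<\theta$, and let $q(x)=c(1+|x|)^{-\gamma}$ have integral $(\theta-\beta)\pi$. Let $\Phi=G*(\nu-q)$, where $G=-\pi^{-1}\log|x|$. Then $\Phi\in L^1_\rho$ and $\Lambda\Phi=\nu-q$. The measure $\nu$ has mass $\theta\pi$ and is supported in $[0,1]$, and $\log|x-y|\le\log(1+|x|)+\log(1+|y|)$. Hence there is $C_1=C_1(\theta)$ with
$$
\Phi\ge-C_1\ \text{ in }[0,1],\qquad\Phi(x)\le C_1-\beta\log|x|\ \text{ for }|x|\ge2 .
$$
Let $a=C_1+\log(2+\theta\pi)$. Since $\beta>\gamma$, there is $R=R(\theta)\ge2$ such that $e^{1+a+\Phi}\le q$ for $|x|\ge R$.

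Suppose that $\|g\|_\infty\le q(R)$, and let $Y=\Phi+a-V$, so that $\Lambda Y=g-q$. For $|x|\le R$ we have $g\le q$. At points with $|x|\ge R$ and $Y\ge0$ we have $g\le e^{1+V}\le e^{1+a+\Phi}\le q$. Lemma~\ref{lem:kato} gives $\Lambda Y_+\le0$. Since $V$ is bounded below, $Y_+$ has compact support, and $\Lambda\chi_\ell>0$ on that support for large $\ell$. Testing with $\chi_\ell$ we get $Y_+=0$. Then $e^V\ge2+\theta\pi$ in $[0,1]$, contradicting \eqref{eq:mass}. Hence $r\|u(1)\|_\infty>q(R)$. \qed

\subsection{Data of finite mass}

\noindent\emph{Proof of Theorem~\ref{th:finite}\/{\rm(iii)}.} If $0<t\le T_*$, then $u(t)$ is unbounded by Theorem~\ref{th:props}(i). Since $\mu$ is finite, $\sup_x\mu([x,x+r])\to\pi T_*$ as $r\to0$. So $u(t)$ is bounded for $t>T_*$ by Theorem~\ref{th:props}(ii). By uniqueness, from any such time onwards $u$ is a regular solution, and in particular it is $C^\infty$.

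For $t\ge M$, Theorem~\ref{th:props}(ii) with $\theta=1/\pi$ and $r=t$ gives $\|u(t)\|_\infty\le C$. Let $y(t)=t\|u(t)\|_\infty/M$. We apply \eqref{eq:L2} between $t$ and $2t$, with $\|u(t)\|_2^2\le M\|u(t)\|_\infty$, and obtain $y(2t)\le C\max\{1,y(t)^{1/2}\}$. As $y\le C$ on $[M,2M]$, $y$ is bounded on $[M,\infty)$ by an absolute constant. \qed

\noindent\emph{Proof of Theorem~\ref{th:finite}\/{\rm(iv)}.} By \eqref{eq:contr}, the solutions with data $\eta_{1/n}*f$ converge in $C([0,\infty):L^1(\R))$, and their limit is $u$.

Put $L=L_{\mathcal X}(f)$ and $m=\theta\pi t$. If $|I|=r$ and $\int_If\ge m$, then, since $\Psi$ is convex and increasing,
$$
L\ge r\Psi(m/r)>m\log(m/r)-m .
$$
This is impossible for $r=me^{-1-L/m}$. With this $r$ and $\theta<1$, Theorem~\ref{th:props}(ii) gives \eqref{eq:LlogL}.

If $\theta>1$, take $f=(m/r)\one_{[0,r]}$. Then $L=r\Psi(m/r)\le m\log(1+m/r)$, and Theorem~\ref{th:props}(iii) gives
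\begin{equation}\label{eq:example}
1+\|u(t)\|_\infty\ge c_\theta\exp\Big(\frac{L}{\theta\pi t}\Big).
\end{equation}
Here $L\to\infty$ as $r\to0$. Since $\theta>1$ is arbitrary, \eqref{eq:LlogL} fails for every parameter larger than $1$. \qed

\noindent\emph{Remark.} Theorem 2.2(ii) in the arXiv version of \cite{PQRV} states a bound whose exponential factor is $\exp(C(L/t)^{1/2})$. By \eqref{eq:example}, in which $t$ and $\|f\|_1$ stay fixed, that bound cannot hold. The square of an $H^{1/2}$ norm is lost in the last step of the proof of Theorem 6.2 there. Restoring it gives the rate $\exp(CL/t)$ with an unspecified constant. The results on bounded data quoted in Section~\ref{sec:est} do not depend on that step.

\section{Regularity and positivity}\label{sec:reg}

\noindent\emph{Proof of Theorem~\ref{th:props}\/{\rm(iv)}.} By Proposition~\ref{prop:limit}, $u$ and all its $x$-derivatives are continuous in $\Omega_\mu$. By \eqref{eq:AB}, $w(a)\in L^1_\rho$ for each $a>0$, and $w(t)\le w(a)+\log(t/a)$ for $t\ge a$. Dominated convergence gives $w\in C((0,\infty):L^1_\rho)$. Hence the principal value defining $\Lambda w$ exists and is continuous in $\Omega_\mu$.

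If $J\times(a,b)\subset\Omega_\mu$, then $\mu^t=\mu$ in $J$ for $a<t<b$. So \eqref{eq:int} gives $\partial_tu=-\Lambda w$ in $\Omega_\mu$ in the sense of distributions. It follows that $u\in C^1(\Omega_\mu)$ and that the equation holds pointwise.

Suppose that $u(x_0,t_0)=0$ at a point of $\Omega_\mu$. This is an interior minimum, so
$$
0=\partial_tu(x_0,t_0)=\frac1\pi\int_\R\frac{w(y,t_0)}{(x_0-y)^2}\,dy
$$
and $u(t_0)=0$ a.e. But $\int u(t_0)\ge\int u_{[n]}(t_0)=\mu_{[n]}^{t_0}(\R)$, which is positive for large $n$ unless $\mu=0$. \qed

\appendix
\refstepcounter{section}
\section*{Appendix A: Maxima and logarithmic potentials}

The first lemma is a form of Kato's inequality. Its proof rests on the pointwise convexity inequality of C\'ordoba and C\'ordoba \cite{CC}.

\begin{Lemma}\label{lem:kato}
Let $Y_j\in L^1_\rho$ and $\Lambda Y_j\le g_j\in L^1_\loc(\R)$ for $0\le j\le n$. Put $Y=\max_jY_j$ and $g(x)=\max\{g_j(x):Y_j(x)=Y(x)\}$. Then $\Lambda Y\le g$.
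\end{Lemma}

\noindent{\it Proof.} The function $F_\beta(y)=\beta^{-1}\log\sum_je^{\beta y_j}$ is smooth and convex, and $0\le\partial_jF_\beta\le1$. Write $\mathbf Y=(Y_0,\dots,Y_n)$. If the $Y_j$ and $g_j$ are smooth, convexity and the integral formula for $\Lambda$ give
$$
\Lambda F_\beta(\mathbf Y)\le\sum_j\partial_jF_\beta(\mathbf Y)\,\Lambda Y_j\le\sum_j\partial_jF_\beta(\mathbf Y)\,g_j .
$$
The inequality between the outer terms extends to the general case, since $\eta_\eps*Y_j\to Y_j$ in $L^1_\rho$ and a.e., and $\eta_\eps*g_j\to g_j$ in $L^1_\loc$. As $\beta\to\infty$, $F_\beta(\mathbf Y)\to Y$ uniformly. The right-hand side tends in $L^1_\loc$ to the mean of the $g_j(x)$ over the maximizing indices. \qed

The function $G=-\pi^{-1}\log|x|$ satisfies $\Lambda G=\delta_0$. For $0<\delta\le1$ let $E_\delta=\chi_\delta G\ge0$. Part (b) below is the analogue of the formula for Lelong numbers.

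\begin{Lemma}\label{lem:pot}
Let $V\in L^1_\rho$, and let $\nu=\Lambda V$ be a locally finite signed measure.
\begin{enumerate}
\item[\rm(a)] $|V-E_\delta*\nu|(x)\le C_\delta(1+x^2)\|V\|_\rho$ for a.e.\ $x$.
\item[\rm(b)] For every $x$,
$$
\nu\{x\}=\lim_{\eps\to0}\frac{\pi}{\log(1/\eps)}\;\frac1{2\eps}\int_{x-\eps}^{x+\eps}V .
$$
Consequently, $\nu\{x\}\ge0$ if $V\ge0$, and $\nu\{x\}\le\pi t$ if $e^{V/t}\in L^1_\loc(\R)$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} We have $\Lambda E_\delta=\delta_0-S$, where $S=\Lambda((1-\chi_\delta)G)$ is smooth. Since $E_\delta$ is integrable and compactly supported, $|S|\le C_\delta\rho$. Testing $\Lambda V=\nu$ with $E_\delta*\phi$, $\phi\in C_c^\infty(\R)$, gives $V=E_\delta*\nu+S*V$. Then (a) follows from $\rho(x-y)\le2(1+x^2)\rho(y)$.

The mean of $E_1$ over $(y-\eps,y+\eps)$, multiplied by $\pi/\log(1/\eps)$, is uniformly bounded for $\eps\le1/2$ and vanishes for $|y|\ge2$. It tends to $\one_{\{0\}}(y)$ as $\eps\to0$. Part (a) and dominated convergence give the formula in (b). If $e^{V/t}\in L^1_\loc$, Jensen's inequality bounds the mean of $V$ over $(x-\eps,x+\eps)$ by $t\log(C/\eps)$. \qed

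\refstepcounter{section}
\section*{Appendix B: A linear estimate}

The following is a perturbation argument in the manner of Meyers \cite{Meyers}. Norms are taken in $\R^2$, and $\Lambda$ acts in $x$.

\begin{Lemma}\label{lem:lin}
There are constants $N_p$, $1<p<\infty$, with $N_p\to1$ as $p\downarrow2$, that have the following property. Let $b>0$, $0\le\kappa<1/N_p$ and $v\in C_c^\infty(\R^2)$, and let $a$ be measurable with $|a-b|\le\kappa b$ on the support of $v$. Then
$$
b\|\partial_tv\|_p+\|\partial_xv\|_p\le C_{p,\kappa}\|a\,\partial_tv+\Lambda v\|_p .
$$
\end{Lemma}

\noindent{\it Proof.} The symbols $i\tau/(i\tau+|\xi|)$ and $i\xi/(i\tau+|\xi|)$ are homogeneous of degree zero, and smooth on each closed quadrant minus the origin. By the Marcinkiewicz multiplier theorem \cite[Chapter IV]{Stein} they are $L^p$ multipliers for $1<p<\infty$. Let $N_p$ and $N_p'$ be their norms, which do not change when $\tau$ is replaced by $b\tau$. We have $N_p\ge N_2=1$, so $N_p\to1$ as $p\downarrow2$ by interpolation.

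Put $H=b\,\partial_tv+\Lambda v$. Then $b\|\partial_tv\|_p\le N_p\|H\|_p$ and $\|\partial_xv\|_p\le N_p'\|H\|_p$. Finally,
$$
\|H\|_p\le\|a\,\partial_tv+\Lambda v\|_p+\kappa N_p\|H\|_p,
$$
and the last term can be absorbed. \qed

\begin{thebibliography}{99}

\bibitem{AB} Aronson, D.~G.; B\'enilan, Ph. \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$.} C. R. Acad. Sci. Paris S\'er. A-B 288 (1979), A103--A105.

\bibitem{BSeV} Bonforte, M.; Segatti, A.; V\'azquez, J.~L. \emph{Non-existence and instantaneous extinction of solutions for singular nonlinear fractional diffusion equations.} arXiv:1505.03167.

\bibitem{BSV} Bonforte, M.; Sire, Y.; V\'azquez, J.~L. \emph{Optimal existence and uniqueness theory for the fractional heat equation.} Nonlinear Anal. 153 (2017), 142--168.

\bibitem{BV} Bonforte, M.; V\'azquez, J.~L. \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations.} arXiv:1210.2594.

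\bibitem{BPQ} Boudaoud, M.-E.-M.; de Pablo, A.; Quir\'os, F. \emph{Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects.} arXiv:2609.12703.

\bibitem{BM} Brezis, H.; Merle, F. \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions.} Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CC} C\'ordoba, A.; C\'ordoba, D. \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations.} Proc. Natl. Acad. Sci. USA 100 (2003), 15316--15317.

\bibitem{DGL} Di Nezza, E.; Guedj, V.; Lu, C.~H. \emph{Geometric smoothing by the K\"ahler--Ricci flow.} arXiv:2607.08325.

\bibitem{DL} Di Nezza, E.; Lu, C.~H. \emph{Uniqueness and short time regularity of the weak K\"ahler--Ricci flow.} arXiv:1411.7958.

\bibitem{GMP} Grillo, G.; Muratori, M.; Punzo, F. \emph{Uniqueness of very weak solutions for a fractional filtration equation.} arXiv:1905.07717.

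\bibitem{GZ} Guedj, V.; Zeriahi, A. \emph{Regularizing properties of the twisted K\"ahler--Ricci flow.} arXiv:1306.4089.

\bibitem{Meyers} Meyers, N.~G. \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations.} Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{OPS} Orsina, L.; Porzio, M.~M.; Smarrazzo, F. \emph{Measure-valued solutions of nonlinear parabolic equations with logarithmic diffusion.} J. Evol. Equ. 15 (2015), 609--645.

\bibitem{PQRV} de Pablo, A.; Quir\'os, F.; Rodr\'{\i}guez, A.; V\'azquez, J.~L. \emph{Classical solutions for a logarithmic fractional diffusion equation.} J. Math. Pures Appl. 101 (2014), 901--924; arXiv:1205.2223.

\bibitem{Pierre} Pierre, M. \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure.} Nonlinear Anal. 6 (1982), 175--187.

\bibitem{RC} Ruiz-Cases, J. \emph{Fractional fast diffusion with initial data a Radon measure.} arXiv:2503.14296.

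\bibitem{Stein} Stein, E.~M. ``Singular integrals and differentiability properties of functions''. Princeton University Press, 1970.

\bibitem{TY1} Topping, P.~M.; Yin, H. \emph{Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces.} arXiv:1512.04980.

\bibitem{TY2} Topping, P.~M.; Yin, H. \emph{Smoothing a measure on a Riemann surface using Ricci flow.} arXiv:2107.14686.

\bibitem{TY3} Topping, P.~M.; Yin, H. \emph{Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces.} arXiv:2306.08398.

\bibitem{Vpoint} V\'azquez, J.~L. \emph{Finite-time blow-down in the evolution of point masses by planar logarithmic diffusion.} Discrete Contin. Dyn. Syst. 19 (2007), 1--35.

\bibitem{V1D} V\'azquez, J.~L. \emph{Existence of maximal solutions for some very singular nonlinear fractional diffusion equations in 1D.} arXiv:1505.04902.

\bibitem{VPQR} V\'azquez, J.~L.; de Pablo, A.; Quir\'os, F.; Rodr\'{\i}guez, A. \emph{Classical solutions and higher regularity for nonlinear fractional diffusion equations.} J. Eur. Math. Soc. 19 (2017), 1949--1975.

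\end{thebibliography}
\end{document}
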